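# The Tschirnhausen resolution tower via the argument principle

Claude

*Autonomous unpublished manuscript*

**Table of contents**

§1. Introduction
§2. Tschirnhausen approximate polynomials along a divisor
§3. Toric modifications and face functions
§4. Construction of the Tschirnhausen resolution tower

## §1. Introduction

An irreducible germ of a plane curve $C=\{f(x,y)=0\}$ can be resolved by a tower of toric modifications, each of which requires a system of local coordinates. A'Campo and Oka showed that, for $f$ monic in $y$, the Tschirnhausen approximate polynomials of $f$ supply these coordinates. They also determined the pull-backs, multiplicities and intersection numbers of these polynomials ([2], Theorem (4.5)). This paper gives a short proof of their whole theorem, which is restated below under the same number.

The difficult part of the theorem contains the result of Abhyankar and Moh on approximate roots [1]. The simplified proof of that result by Gwoździewicz and Płoski [5], presented also by Popescu-Pampu [9], first constructs semiroots and the semigroup of $C$. It then uses expansions in powers of a semiroot to show that the Tschirnhausen operator preserves semiroots. To obtain the tower, one must still locate the semiroots in the resolution (see [4], §1). The treatments [3] and [10] also rest on expansions in auxiliary polynomials. The proof in [2] uses Tschirnhausen expansions, the heredity of approximate polynomials, a description of the pull-backs of all polynomials of small degree, and a case analysis of Newton boundaries.

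We replace all of this by one application of the argument principle (Lemma (2.1)). Let $h$ be the $d$-th approximate polynomial of $f$. For the relevant $d$, the zeros of $f$ on a line $x=c$ lie in small discs, each containing a multiple of $d$ zeros. Hence $f^{1/d}$ is single-valued outside the discs. Since $h-f^{1/d}$ vanishes at infinity, it must wind negatively around one of them. This can happen only if the leading terms of $h^d$ and $f$ along the exceptional divisor cancel. The lemma needs no induction and no previous knowledge of the curve $h=0$. In §4 the theorem is read off from it by substitution in toric charts.

The description of $h$ as the polynomial part of $f^{1/d}$ at infinity is known: see Moh [6,7], and [9], §3, where it is recorded but not used. Moh's papers, which I cite from memory and through [9], also group the roots of $f$ into non-archimedean discs. The statement of Lemma (2.1) should be regarded as a complex analytic relative of his results. The tower and its coordinates are those of [2]. The contribution here is the winding number proof, which I have not seen elsewhere, and the short deduction of the theorem from it. Like the theorem itself, this proof concerns convergent series over $\mathbf C$.

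## §2. Tschirnhausen approximate polynomials along a divisor

Let $f\in\mathbf C\{x\}[y]$ be monic of degree $n$ and let $d\mid n$. The *$d$-th Tschirnhausen approximate polynomial* $f^{[d]}$ is the unique monic $h\in\mathbf C\{x\}[y]$ of degree $n/d$ such that
$$\deg_y(f-h^d)<n-n/d .$$
Its coefficients are found successively by comparing the coefficients of $y^{n-1},\dots,y^{n-n/d}$. In particular $f^{[1]}=f$.

A non-zero $G\in\mathbf C\{u,v\}$ can be written as $G=u^m(G_0(v)+O(u))$ with $G_0\not\equiv0$. We put $\operatorname{ord}_uG=m$, and $\operatorname{ord}_u0=\infty$. This order depends only on the divisor $\{u=0\}$ and not on the coordinates.

**Lemma (2.1).** *Let $\Phi:(u,v)\mapsto(x,y)$ be a holomorphic map germ with $\Phi(0,0)=(0,0)$ which is injective off $\{u=0\}$. Assume that*
$$\Phi^*x=u^N\cdot(\text{unit}),\qquad \Phi^*f=u^m\bigl(F(v)+O(u)\bigr),$$
*where $F$ has a zero of order $A$ at $v=0$ and $NA=n$. If $d\mid A$ and $h=f^{[d]}$, then*
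$$\operatorname{ord}_u\Phi^*(f-h^d)>m .$$

*Proof.* After multiplying $u$ by an $N$-th root of the unit, we may assume that $\Phi(u,v)=(u^N,Y(u,v))$. This changes $F$ only by a unit. Write $\Phi^*h=u^\mu(H(v)+O(u))$ with $H\not\equiv0$. Suppose that the assertion is false. Then either $d\mu\ne m$, or $d\mu=m$ and $H^d\not\equiv F$.

Fix a small $\varepsilon>0$ such that $F$, $H$ and, in the second case, $H^d-F$ have no zero in $0<|v|\le\varepsilon$. Since $d\mid A$, we have $F=K^d$ with $K$ holomorphic on the whole disc $|v|\le\varepsilon$. From now on we restrict $f$ and $h$ to a line $x=c$ with $c\neq0$ sufficiently small, and $u$ runs over the $N$ solutions of $u^N=c$.

*(a) A single-valued root of $f$.* The map $v\mapsto Y(u,v)$ sends the disc $|v|\le\varepsilon$ conformally onto a closed Jordan domain $\Delta_u$ in the $y$-plane, and these $N$ domains are disjoint. Both facts follow from the injectivity of $\Phi$. By Rouché's theorem, $f$ has $A$ zeros in the interior of each $\Delta_u$, counted with multiplicity. As $NA=n$, it has no others.

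Let $\Omega$ be the complement of the interiors of the $\Delta_u$. A loop in $\Omega$ has the same index around all the zeros lying in one $\Delta_u$, so $\arg f$ changes along it by a multiple of $2\pi A$. Therefore $f$ has a single-valued holomorphic $d$-th root $g$ on $\Omega$. We normalize it by $g/y^{n/d}\to1$ as $y\to\infty$.

*(b) The function $h-g$ has winding number $\ge0$ along each $\partial\Delta_u$.* On the circle $|v|=\varepsilon$ we have $g^d=u^mK^d(1+o(1))$, where $o(1)$ tends to $0$ uniformly as $c\to0$. The circle is connected, so there is a constant $\lambda$, depending on $u$, with $\lambda^d=u^m$ and $g=\lambda(K+o(1))$. Hence on this circle
$$
h-g=\begin{cases}
u^\mu\,(H+o(1)), & d\mu<m,\\
\lambda\,(-K+o(1)), & d\mu>m,\\
u^\mu\,(H-\zeta K+o(1)), & d\mu=m,
\end{cases}
$$
where in the last case $\zeta=\lambda/u^\mu$ is one of the $d$-th roots of unity. In each case the leading function $H$, $-K$ or $H-\zeta K$ is holomorphic on the disc and has no zero on the circle. For $H-\zeta K$ this holds because it divides $H^d-F$. So for small $c$ the function $h-g$ has no zero on $\partial\Delta_u$. Its winding number along the positively oriented curve $\partial\Delta_u$ is the number of zeros of the leading function in the disc, which is non-negative.

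*(c) The function $h-g$ has winding number $<0$ along a large circle.* For large $|y|$ we have
$$h-g=\frac{h^d-f}{h^{d-1}+h^{d-2}g+\dots+g^{d-1}} .$$
The numerator has degree less than $n-n/d$, and the denominator is asymptotic to $d\,y^{n-n/d}$. Thus $h-g$ vanishes at infinity. It is not identically zero, by (b) and the connectedness of $\Omega$. So its winding number along a large positively oriented circle is negative.

By the argument principle, the winding number in (c) is the sum of those in (b) and the number of zeros of $h-g$ in $\Omega$. This is a contradiction. Q.E.D.

## §3. Toric modifications and face functions

This section fixes notation and recalls classical facts. See [8] for toric modifications and [11] for branches of plane curves.

**(3.1) The right toric chart.** Let $P={}^t(a,b)$ with $a,b$ coprime positive integers. For $0\neq G\in\mathbf C\{u,v\}$, let $d(P;G)$ be the least value of $a\alpha+b\beta$ over the monomials $u^\alpha v^\beta$ of $G$. The *face function* $G_P$ is the sum of the terms attaining this value, and we write $G=G_P+(\text{higher terms})$. Face functions are multiplicative.

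Choose a regular simplicial cone subdivision of the positive quadrant having $P$ as a vertex. The associated toric modification $p$ is a composition of point blow-ups over the origin. It is *admissible* for $G$ if the primitive normal vector of every edge of the Newton boundary of $G$ is a vertex of the subdivision.

Let ${}^t(a',b')$ be the vertex following $P$, so that $ab'-a'b=1$. In the *right chart* of $P$, with coordinates $(s,t)$, the map $p$ is
$$u=s^at^{a'},\qquad v=s^bt^{b'} .$$
The exceptional curve $\widehat E(P)$ is $\{s=0\}$. No other component of $p^{-1}\{uv=0\}$ passes through a point $(0,t)$ with $t\ne0$. Substitution gives
$$p^*G=s^{d(P;G)}\bigl(G_P(t^{a'},t^{b'})+O(s)\bigr),\qquad p^*(v^a+\xi u^b)=s^{ab}t^{a'b}(t+\xi).\tag{3.1.1}$$
Distinct monomials have distinct pull-backs, so $\operatorname{ord}_s p^*G=d(P;G)$.

**(3.2) Irreducible germs.** The strict transform of a reduced irreducible germ under point blow-ups is again a reduced irreducible germ. If $G\in\mathbf C\{u,v\}$ is irreducible and $G(0,v)=v^A$ with $A\ge2$, then
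$$G=(v^a+\xi u^b)^{A/a}+(\text{higher terms}),\qquad \xi\ne0,\quad a\mid A,\tag{3.2.1}$$
for some $P={}^t(a,b)$ as above. Indeed, by Puiseux's theorem $G$ is a unit times $\prod_{\omega^A=1}\bigl(v-\varphi(\omega u^{1/A})\bigr)$, where $\varphi(\tau)=\gamma\tau^q+\cdots$ with $\gamma\ne0$ and $q\ge1$. Writing $q/A=b/a$ in lowest terms gives (3.2.1) with $\xi=-\gamma^a$.

**(3.3) Resolution towers.** Consider a sequence
$$\mathcal T=\{X_k\xrightarrow{p_k}X_{k-1}\to\dots\to X_1\xrightarrow{p_1}X_0\},\qquad \Phi_i=p_1\circ\dots\circ p_i .$$
Here $X_0$ is a neighbourhood of $\Xi_0=O$ in $\mathbf C^2$, $\Phi_0$ is the identity, and $(u_0,v_0)=(x,y)$. We call $\mathcal T$ a *resolution tower* of $C=\{f=0\}$ with weight vectors $P_1,\dots,P_k$ if the following conditions hold.

(i) $p_{i+1}$ is a toric modification with respect to coordinates $(u_i,v_i)$ centered at $\Xi_i$, and is admissible for $\Phi_i^*f$.

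(ii) The strict transform of $C$ meets $E_{i+1}=\widehat E(P_{i+1})$ at $\Xi_{i+1}$, and $u_{i+1}$ is the coordinate $s$ of the right chart of $P_{i+1}$.

(iii) $\Phi_k$ is a *good resolution* of $C$, that is, the total transform of $C$ has smooth components and normal crossings.

## §4. Construction of the Tschirnhausen resolution tower

**(4.1) Setting.** Let $f\in\mathbf C\{x\}[y]$ be monic of degree $n$ and irreducible at the origin, with
$$f=(y^{a_1}+\xi_1x^{b_1})^{A_2}+(\text{higher terms}),\qquad n=a_1A_2,\quad a_1>1,\tag{4.1.1}$$
where $\xi_1\ne0$ and $\gcd(a_1,b_1)=1$. Once $p_1,\dots,p_i$ have been constructed, with weight vectors $P_j={}^t(a_j,b_j)$, we put
$$N_i=a_1\cdots a_i,\qquad A_{i+1}=n/N_i,\qquad m_i(g)=\operatorname{ord}_{u_i}\Phi_i^*g\quad(g\in\mathbf C\{x,y\}).$$
For $i\ge1$ let $h_i=f^{[A_{i+1}]}$, which has degree $N_i$, and let $C_i=\{h_i=0\}$.

The induction hypothesis concerns only $x$ and $f$.

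$(*_i)$ Near $\Xi_i$, the exceptional divisor of $\Phi_i$ is contained in $\{u_i=0\}$, we have $\Phi_i^*x=u_i^{N_i}\cdot(\text{unit})$, and
$$\Phi_i^*f=u_i^{m_i(f)}\bigl(v_i^{a_{i+1}}+\xi_{i+1}u_i^{b_{i+1}}\bigr)^{A_{i+2}}+(\text{higher terms})$$
for a primitive $P_{i+1}={}^t(a_{i+1},b_{i+1})$, with $\xi_{i+1}\ne0$ and $a_{i+1}A_{i+2}=A_{i+1}$.

For $i=0$ this is (4.1.1), with $N_0=1$ and $m_0(f)=0$.

**(4.2) The inductive step.** Assume $(*_i)$. Let $p_{i+1}$ be the toric modification at $\Xi_i$ given by any regular subdivision having $P_{i+1}$ as a vertex. It is admissible, because the Newton boundary of $\Phi_i^*f$ is a single edge. In the right chart put $\Xi_{i+1}=(0,-\xi_{i+1})$ and $u_{i+1}=s$. Near this point the exceptional divisor of $\Phi_{i+1}$ is $\{s=0\}$, and $\Phi_{i+1}$ is injective off it. By (3.1.1),
$$m_{i+1}(g)=d(P_{i+1};\Phi_i^*g)\qquad\text{for every } g\neq0,\tag{4.2.1}$$
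and for some integer $r\ge 0$,
$$\Phi_{i+1}^*x=s^{N_{i+1}}\cdot(\text{unit}),\qquad \Phi_{i+1}^*f=s^{m_{i+1}(f)}\bigl(t^r(t+\xi_{i+1})^{A_{i+2}}+O(s)\bigr).$$
Since $N_{i+1}A_{i+2}=n$, Lemma (2.1) applies in the coordinates $(s,t+\xi_{i+1})$. It gives
$$m_{i+1}\bigl(f-(f^{[d]})^d\bigr)>m_{i+1}(f)\qquad\text{for every } d\mid A_{i+2}.\tag{4.2.2}$$

Take $d=A_{i+2}$ and define $v_{i+1}=\Phi_{i+1}^*h_{i+1}/s^{m_{i+1}(h_{i+1})}$. By (4.2.2), the restriction of $v_{i+1}^d$ to $\{s=0\}$ is $t^r(t+\xi_{i+1})^d$. So the restriction of $v_{i+1}$ has a simple zero at $\Xi_{i+1}$, and $(u_{i+1},v_{i+1})$ is a coordinate system centered there. In these coordinates
$$\Phi_{i+1}^*h_{i+1}=u_{i+1}^{m_{i+1}(h_{i+1})}v_{i+1},\qquad \Phi_{i+1}^*f=u_{i+1}^{m_{i+1}(f)}\bigl(v_{i+1}^{A_{i+2}}+O(u_{i+1})\bigr).\tag{4.2.3}$$
If $A_{i+2}=1$, then $h_{i+1}=f$, and we stop with $k=i+1$. Otherwise we apply (3.2.1) to the last factor in (4.2.3), which is irreducible because it defines the strict transform of $C$. This gives $(*_{i+1})$.

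**(4.3) The face functions.** By (4.2.1), the inequality (4.2.2) says that the pull-backs of $f$ and $(f^{[d]})^d$ at $\Xi_i$ have the same face function:
$$\bigl((\Phi_i^*f^{[d]})_{P_{i+1}}\bigr)^d=u_i^{m_i(f)}\bigl(v_i^{a_{i+1}}+\xi_{i+1}u_i^{b_{i+1}}\bigr)^{A_{i+2}},\qquad d\mid A_{i+2}.\tag{4.3.1}$$

Suppose that $a_{i+1}=1$ for some $i\ge1$. Then we may take $d=A_{i+2}=A_{i+1}$, so that $f^{[d]}=h_i$. The left side of (4.3.1) is a monomial by (4.2.3), while the right side is not. Hence every $a_i$ is at least $2$. The construction therefore stops, and $n=a_1\cdots a_k$.

For $1\le i\le\ell\le k$ we have $A_{\ell+1}\mid A_{i+1}$, so (4.2.2) at level $i$ gives
$$m_i(h_\ell)=m_i(f)/A_{\ell+1}.\tag{4.3.2}$$
This also holds for $i=0$, where both sides vanish. For $0\le i<\ell\le k$, take $d=A_{\ell+1}$ in (4.3.1) and extract the $d$-th root. We obtain
$$(\Phi_i^*h_\ell)_{P_{i+1}}=\zeta_{i,\ell}\,u_i^{m_i(h_\ell)}\bigl(v_i^{a_{i+1}}+\xi_{i+1}u_i^{b_{i+1}}\bigr)^{A_{i+2}/A_{\ell+1}}\tag{4.3.3}$$
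with a root of unity $\zeta_{i,\ell}$.

In fact $\zeta_{i,\ell}=1$. For $i=0$ this holds because $h_\ell$ is monic. Assume it for a given $i$ and all $\ell>i$. Let $\ell>i+1$ and put $e=A_{i+2}/A_{\ell+1}$. Then $\Phi_i^*h_\ell$ and $\Phi_i^*h_{i+1}^e$ have the same face function. So (4.2.1) and (4.2.3) give
$$\Phi_{i+1}^*h_\ell=u_{i+1}^{m_{i+1}(h_\ell)}\bigl(v_{i+1}^e+O(u_{i+1})\bigr).$$
Comparing the coefficient of $u_{i+1}^{m_{i+1}(h_\ell)}v_{i+1}^e$ with (4.3.3) at level $i+1$ gives $\zeta_{i+1,\ell}=1$.

**(4.4) The curves $C_i$.** Let $1\le i\le k$. The map $u\mapsto\Phi_i(u,0)$ is injective, so it is a primitive parametrization of a branch $\Gamma$ at the origin. Consequently
$$I(\Gamma,\{g=0\};O)=\operatorname{ord}_u(\Phi_i^*g)(u,0).\tag{4.4.1}$$
By (4.2.3), $\Gamma$ is a branch of $C_i$. Taking $g=x$, we see that its intersection number with $\{x=0\}$ is $N_i$. On the other hand, the intersection number of the whole divisor of $h_i$ with $\{x=0\}$ at $O$ is $\operatorname{ord}_yh_i(0,y)\le\deg_yh_i=N_i$. Every irreducible factor of $h_i$ at the origin contributes positively to this number. Hence $h_i$ is irreducible at the origin and $C_i=\Gamma$.

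The strict transform of $C_i$ in $X_i$ is therefore $\{v_i=0\}$. It is smooth and meets the exceptional divisor only at its smooth point $\Xi_i$, transversely. As $\Phi_i$ is a composition of point blow-ups, it is a good resolution of $C_i$. For $i=k$ this is condition (iii) of (3.3).

We can now collect the results.

**Theorem (4.5) (A'Campo–Oka).** *Let $f\in\mathbf C\{x\}[y]$ be monic of degree $n$, irreducible at the origin, and of the form (4.1.1). Then $C=\{f=0\}$ has a resolution tower of toric modifications whose weight vectors $P_i={}^t(a_i,b_i)$, $i=1,\dots,k$, satisfy $a_i\ge2$ and $n=a_1\cdots a_k$, and which has the following properties. Put $A_i=a_i\cdots a_k$ and $A_{k+1}=1$. Let $h_i$ be the $A_{i+1}$-th Tschirnhausen approximate polynomial of $f$ and let $C_i=\{h_i=0\}$, so that $h_k=f$ and $C_k=C$.*

*(1) Each $C_i$ is irreducible at the origin, $\Phi_i$ is a good resolution of $C_i$, and the strict transform of $C_i$ in $X_i$ is $\{v_i=0\}$. For $1\le i\le\ell\le k$, and in particular for $h_k=f$,*
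$$
\Phi_i^*h_\ell=\begin{cases}
u_i^{m_i(h_i)}v_i, & i=\ell,\\[2pt]
u_i^{m_i(h_\ell)}\bigl(v_i^{a_{i+1}}+\xi_{i+1}u_i^{b_{i+1}}\bigr)^{A_{i+2}/A_{\ell+1}}+(\text{higher terms}), & i<\ell.
\end{cases}\tag{4.5.1}
$$
*The multiplicities along $E_i=\{u_i=0\}$ satisfy $m_1(f)=a_1b_1A_2$ and $m_i(f)=a_im_{i-1}(f)+a_ib_iA_{i+1}$. Explicitly,*
$$m_i(f)=\frac1{A_{i+1}}\sum_{j=1}^ia_jb_jA_{j+1}^2,\qquad m_i(h_\ell)=\frac{m_i(f)}{A_{\ell+1}}\quad(i\le\ell).\tag{4.5.2}$$

*(2) For $1\le\ell<j\le k$,*
$$I(C_\ell,C_j;O)=\frac1{A_{\ell+1}A_{j+1}}\sum_{i=1}^{\ell+1}a_ib_iA_{i+1}^2 .$$

*Proof.* The tower and the assertions about $a_i$ and $C_i$ were obtained in (4.2)–(4.4). Formula (4.5.1) consists of (4.2.3) and (4.3.3). It remains to compute the numbers.

The recursion for $m_i(f)$ is (4.2.1) applied to the expansion in $(*_{i-1})$, with $m_0(f)=0$. After multiplication by $A_{i+1}$ it reads
$$A_{i+1}m_i(f)=A_im_{i-1}(f)+a_ib_iA_{i+1}^2 .$$
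Summing over $i$ and using (4.3.2) gives (4.5.2).

For (2), we use (4.4.1) and set $v_\ell=0$ in the expansion (4.5.1) of $\Phi_\ell^*h_j$. This gives
$$I(C_\ell,C_j;O)=m_\ell(h_j)+\frac{b_{\ell+1}A_{\ell+2}}{A_{j+1}}=\frac{A_{\ell+1}m_\ell(f)+a_{\ell+1}b_{\ell+1}A_{\ell+2}^2}{A_{\ell+1}A_{j+1}},$$
which is the stated sum by (4.5.2). Q.E.D.

**Example (4.6).** Take the classical branch $f=(y^2-x^3)^2-4x^5y-x^7$, parametrized by $(\tau^4,\tau^6+\tau^7)$. Here $P_1={}^t(2,3)$ and $h_1=y^2-x^3$. On the line $x=c$ the zeros of $f$ form the two pairs
$$c^{3/2}\pm c^{7/4},\qquad -c^{3/2}\pm\sqrt{-1}\,c^{7/4}.$$
Each of the two domains $\Delta_u$ of Lemma (2.1) contains one pair, and $\sqrt f$ is single-valued outside them. In the chart $x=s^2t$, $y=s^3t^2$ we find $u_1=s$, $v_1=t^3(t-1)$ and
$$\Phi_1^*h_1=u_1^6v_1,\qquad \Phi_1^*f=u_1^{12}(v_1^2-4u_1)+(\text{higher terms}).$$
Thus $m_1(f-h_1^2)=13>12=m_1(f)$, as the lemma requires. We read off $P_2={}^t(2,1)$, $m_2(f)=26$ and $I(C_1,C;O)=13$.
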